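\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\B}{\mathcal B}
\newcommand{\1}{\mathbf 1}

\title{The Phase Diagram of the Doubly Stochastic Yule Cascades\\ of the Fractional Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the phase of the self-similar doubly stochastic Yule (DSY) cascade of the Navier-Stokes equations in $\R^d$ with dissipation $(-\Delta)^\gamma$ for every $d\ge1$ and every $\gamma\in(\frac12,\frac{d+2}4)$. The cascade is non-explosive for $\gamma\le\gamma_-(d)$, explosive but not hyperexplosive for $\gamma_-(d)<\gamma<\gamma_+(d)$, and hyperexplosive for $\gamma\ge\gamma_+(d)$. The critical curves are given by an explicit equation in Gamma functions. In particular, for $\gamma=1$ explosion occurs if and only if $d\le11$, which settles the open dimensions $4\le d\le11$. We then show that the three phases are exactly three regimes of uniqueness for the fractional Montgomery-Smith equation. In the last of them, every datum in the natural critical ball, including zero, has a continuum of solutions. Finally, we prove that global existence extends to a strictly larger ball if and only if the cascade explodes, and that for $d\ge2$ the optimal radius is attained.
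\end{abstract}

\tableofcontents

\section{Introduction}

The incompressible Navier-Stokes equations with fractional dissipation,
\begin{equation}\label{nse}
u_t+(-\Delta)^\gamma u+(u\cdot\nabla)u+\nabla p=0,\qquad \operatorname{div}u=0,\qquad x\in\R^d,
\end{equation}
are invariant under $u\mapsto\lambda^{2\gamma-1}u(\lambda x,\lambda^{2\gamma}t)$. Le Jan and Sznitman \cite{lejan} observed for $d=3$, $\gamma=1$ that, after division by a power of $|\xi|$ dictated by this scaling, the Fourier transform of a solution is the mean of a product over a random binary tree of wave vectors. Dascaliuc, Pham, Thomann and Waymire \cite{source} extended the construction to the range $\frac12<\gamma<\frac{d+2}4$, and called the tree the \emph{$(d,\gamma)$-DSY cascade}. The same cascade governs the scalar fractional Montgomery-Smith equation \cite{smith,source}
\begin{equation}\label{mse}
v_t+(-\Delta)^\gamma v=(-\Delta)^{1/2}(v^2).
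\end{equation}
The cascade is \emph{explosive} if infinitely many branchings take place in finite time, and \emph{hyperexplosive} if all of them do.

The known results decide these properties in only part of the parameter range. For $\gamma=1$, explosion for $d=3$ and non-explosion for $d\ge12$ were proved in \cite{part2}, where the dimensions $4\le d\le 11$ were left open. The main theorems of \cite{source} give four sufficient conditions in terms of the ratio $R$ of a child's wave number to its parent's. They yield explosion if $d=1$ or $\gamma\ge\frac{d+3}6$, and non-hyperexplosion if $\gamma\le\frac{d+3}6$. They also yield non-explosion or hyperexplosion when a suitable moment of $R$ is strictly below $\frac12$. Numerical integration in \cite{source} enlarges the first two regions, adding for instance $d=4,5$ at $\gamma=1$. Undecided regions remain around both transitions.

The purpose of this paper is to give the complete diagram. With $\sigma=2\gamma-1\in(0,\frac d2)$, it is governed by the number
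\begin{equation}\label{Lambda}
\Lambda(d,\gamma)=\frac{\Gamma\!\left(\frac{d-\sigma}4\right)^2\,\Gamma\!\left(\frac{d-\sigma}2\right)\,\Gamma(1+\sigma)}{\Gamma\!\left(\frac{d+\sigma}4\right)^2\,\Gamma\!\left(\frac d2-\sigma\right)\,\Gamma\!\left(1+\frac\sigma2\right)} .
\end{equation}
Our main result (Theorem \ref{main}) states that $\{\gamma:\Lambda>1\}$ is an interval $(\gamma_-,\gamma_+)$ containing $\frac{d+3}6$, and that there are exactly three phases:
\begin{center}
\begin{tabular}{c|c|c|c}
Phase & range & cascade & uniqueness for \eqref{mse} in the ball\\ \hline
I & $\gamma\le\gamma_-$ & non-explosive & holds for all data\\
II & $\gamma_-<\gamma<\gamma_+$ & explosive, not hyperexplosive & holds for interior data, fails at $v_*$\\
III & $\gamma\ge\gamma_+$ & hyperexplosive & fails for all data
\end{tabular}
\end{center}
Phase I is present if and only if $d\ge8$. At $\gamma=1$ the cascade explodes if and only if $d\le11$ (Corollary \ref{classical}).

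The last column of the table is Theorem \ref{uniq}. It refers to data and solutions in the closed ball of the critical pseudomeasure space whose radius $\kappa$ is the norm of the homogeneous steady state $v_*$ of \eqref{mse}. In \cite{source}, uniqueness was proved for solutions in the open ball, and non-uniqueness for the datum $v_*$ in the explosive case. It was also shown there that existence stops at the radius $\kappa$ in the non-explosive case. Theorem \ref{threshold} proves the converse: explosion always enlarges the radius of global existence. For $d\ge2$ it also shows that the optimal radius is attained, and that beyond it there is complete instantaneous blowup. The enlarged radius carries over to \eqref{nse} (Corollary \ref{nsecor}). We make no claim of non-uniqueness or blowup for \eqref{nse} itself.

The probabilistic tools come from the theory of branching random walks. The greedy ray used in \cite{part2,source} is replaced by the embedded Galton-Watson process of Kingman and Biggins \cite{kingman,biggins}. The hyperexplosion time is a discounted tree sum, and its finiteness in the critical case follows from the work of A\"id\'ekon, Hu and Shi \cite{AHS}. Their moment assumptions were removed by Skiredj and Berrada \cite{SB}; see also \cite{CHQ}. We include a proof along their lines and claim no novelty for that step.

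The inequality $\Lambda>1$ turns out to be the Joseph-Lundgren condition for the fractional Lane-Emden equation (Remark \ref{JL}). Accordingly, our results on \eqref{mse} parallel those of Galaktionov and V\'azquez \cite{GV} and of Souplet and Weissler \cite{SW} on the singular steady state of $u_t=\Delta u+u^p$. The use of hyperexplosion to produce solutions goes back to work on the $\alpha$-Riccati equation \cite{athreya,riccati,errata}.

Section \ref{sec2} recalls the mean flow equations and the cascade. Section \ref{sec3} computes the moments of $R$, gives necessary and sufficient criteria for explosion and hyperexplosion, and derives the phase diagram. Section \ref{sec4} contains the consequences for \eqref{mse} and \eqref{nse}.

\section{The Mean Flow Equations and Their Cascade}\label{sec2}

Throughout, $d\ge1$ is an integer, $\gamma\in(\frac12,\frac{d+2}4)$, and $\sigma=2\gamma-1$. Put $G(\alpha)=\Gamma(\frac\alpha2)/\Gamma(\frac{d-\alpha}2)$, so that $G(\alpha)G(d-\alpha)=1$. The Riesz composition formula \cite[Ch.\ V, \S1]{stein} states that for $\alpha,\beta>0$ with $\alpha+\beta<d$,
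\begin{equation}\label{riesz}
\int_{\R^d}|\eta|^{\alpha-d}|\xi-\eta|^{\beta-d}\,d\eta=\pi^{d/2}\,\frac{G(\alpha)G(\beta)}{G(\alpha+\beta)}\,|\xi|^{\alpha+\beta-d}.
\end{equation}
For all other real $\alpha,\beta$ the integral diverges. Let
\[
h(\xi)=c_{d,\gamma}|\xi|^{\sigma-d},\qquad c_{d,\gamma}=\pi^{-d/2}\frac{G(2\sigma)}{G(\sigma)^2},\qquad H(\eta|\xi)=\frac{h(\eta)h(\xi-\eta)}{|\xi|^{\sigma}h(\xi)}.
\]
By \eqref{riesz}, $H(\cdot|\xi)$ is a probability density for every $\xi\neq0$.

We use the unitary Fourier transform and set $c_0=(2\pi)^{-d/2}$. In terms of $\psi=c_0\hat v/h$, the mild form of \eqref{mse} is
\begin{equation}\label{mild}
\psi(\xi,t)=e^{-t|\xi|^{2\gamma}}\psi_0(\xi)+\int_0^t|\xi|^{2\gamma}e^{-s|\xi|^{2\gamma}}\int_{\R^d}\psi(\eta,t-s)\,\psi(\xi-\eta,t-s)\,H(\eta|\xi)\,d\eta\,ds .
\end{equation}
The critical pseudomeasure norm is
\[
\|v\|_{PM}=\big\||\xi|^{d-\sigma}\hat v\big\|_{L^\infty}=\kappa\|\psi\|_{L^\infty},\qquad \kappa=c_{d,\gamma}/c_0 .
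\]
The solution $\psi\equiv1$ corresponds to the steady state $v_*$, a multiple of $|x|^{-\sigma}$.

For $d\ge2$, the mild form of \eqref{nse} is the same equation for the vector $\chi=c_0\hat u/h$, with the product replaced by
\[
a\odot_\xi b=-\tfrac i2\big((e_\xi\cdot b)\,\pi_{\xi^\perp}a+(e_\xi\cdot a)\,\pi_{\xi^\perp}b\big).
\]
Here $e_\xi=\xi/|\xi|$, and $\pi_{\xi^\perp}$ is the orthogonal projection onto $\xi^\perp$; see \cite[Sec.\ 2]{source}. The Cauchy-Schwarz inequality gives $|a\odot_\xi b|\le\frac12|a||b|$.

Let $\T=\bigcup_{n\ge0}\{1,2\}^n$ be the binary tree with root $\emptyset$. We write $|v|$ for the generation of $v$, and $v|j$ for its ancestor in generation $j$.

\begin{defin}[\cite{source}]
Let $W_\emptyset=\xi\ne0$. Given the vectors in generations up to $n$, and independently for each $v$ with $|v|=n$, draw $W_{v1}$ from $H(\cdot|W_v)$ and set $W_{v2}=W_v-W_{v1}$. Let $\{T_v\}$ be i.i.d.\ mean-one exponential variables, independent of $\{W_v\}$. The \emph{$(d,\gamma)$-DSY cascade} is the family $Y_v=|W_v|^{-2\gamma}T_v$, $v\in\T$.
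\end{defin}

The vertex $v$ is born at time $\tau_v=\sum_{j<|v|}Y_{v|j}$. The \emph{explosion time} and the \emph{hyperexplosion time} are
\[
S=\sup_{n}\min_{|v|=n}\tau_v,\qquad L=\sup_{v}\tau_v .
\]
Clearly $S\le L$. The cascade is \emph{explosive} if $\P(S<\infty)>0$, and \emph{hyperexplosive} if $\P(L<\infty)>0$. The set of \emph{$t$-leaves} is $\partial V(t)=\{v:\tau_v\le t<\tau_v+Y_v\}$, and $N(t)$ denotes its cardinality. Thus $N(t)<\infty$ on $[S>t]$, and $N(t)=0$ on $[L\le t]$.

Since $H$ is invariant under dilations and orthogonal maps, the pairs $(R_{v1},R_{v2})$, where $R_{vi}=|W_{vi}|/|W_v|$, are i.i.d.\ with a law that does not depend on $\xi$. The variables $R_1$ and $R_2$ have the same law as each other, and $R$ denotes either of them. Changing $\xi$ only rescales time by $|\xi|^{2\gamma}$. We write $\P_\xi,\E_\xi$ when $\xi$ matters, and $\P,\E$ when $|\xi|=1$.

\section{Phases of the $(d,\gamma)$-DSY Cascade}\label{sec3}

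\subsection{Moments of the ratios}

Define $m(b)=\E[R_1^b+R_2^b]\in(0,\infty]$ for $b\in\R$. The symmetry in the next proposition was noted in \cite{source}. What we need in addition is the closed form in every dimension.

\begin{prop}\label{moments}
For $-\sigma<b<d-2\sigma$,
\begin{equation}\label{mb}
m(b)=2\,\frac{G(2\sigma)}{G(\sigma)}\,G(\sigma+b)\,G(d-2\sigma-b),
\end{equation}
and $m(b)=\infty$ otherwise. The minimum of $m$ is attained at $b^*=\frac{d-3\sigma}2$ and equals $\Lambda(d,\gamma)$.
\end{prop}

\begin{proof}
For a unit vector $e$, we have $\E[R^b]=c_{d,\gamma}\int|\eta|^{\sigma+b-d}|e-\eta|^{\sigma-d}d\eta$. Formula \eqref{riesz} and the identity $1/G(2\sigma+b)=G(d-2\sigma-b)$ give \eqref{mb}. The function $m$ is convex, and by \eqref{mb} it is symmetric about $b^*$. Its minimum is therefore
\[
m(b^*)=2\,\frac{G(2\sigma)}{G(\sigma)}\,G\Big(\frac{d-\sigma}2\Big)^2 .
\]
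This equals \eqref{Lambda}, because $2\Gamma(\sigma)/\Gamma(\frac\sigma2)=\Gamma(1+\sigma)/\Gamma(1+\frac\sigma2)$.
\end{proof}

\subsection{Sharp criteria for explosion and hyperexplosion}

In this subsection, $(R_{v1},R_{v2})$ may be any i.i.d.\ pairs in $(0,\infty)^2$, independent of $\{T_v\}$, such that
\begin{equation}\label{nondeg}
\P(\max\{R_1,R_2\}>1)>0\quad\text{and}\quad\P(\min\{R_1,R_2\}<1)>0 .
\end{equation}
We set $X_v=\sum_{j=1}^{|v|}\ln R_{v|j}$ and $Y_v=e^{-2\gamma X_v}T_v$. The $(d,\gamma)$-DSY cascade with $|\xi|=1$ is of this form.

\begin{thm}\label{criteria}
Assume \eqref{nondeg}.
\begin{enumerate}
\item[(a)] If $m(b)\le1$ for some $b>0$, then $S=\infty$ a.s. Otherwise $S<\infty$ a.s.
\item[(b)] If $m(b)\le1$ for some $b<0$, then $L<\infty$ a.s. Otherwise $L=\infty$ a.s.
\end{enumerate}
\end{thm}

The proof uses two standard facts about random walks.

\begin{lem}\label{fast}
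If $m(b)>1$ for all $b>0$, there are $\epsilon>0$ and $n\ge1$ such that $\E\,\#\{|v|=n:X_v\ge\epsilon n\}>1$. If $m(b)>1$ for all $b<0$, the same holds with $-X_v$ in place of $X_v$.
\end{lem}

\begin{proof}
By Fatou's lemma $m$ is lower semicontinuous. Since $m(0)=2$, it is bounded away from $1$ on compact subsets of $[0,\infty)$. By \eqref{nondeg}, $m(b)\ge pe^{cb}$ for some $p,c>0$ and all $b\geq0$. Hence $\inf_{b\ge0}e^{-\epsilon b}m(b)>1$ for small $\epsilon>0$.

The expected number in question is $2^n\P(\zeta_1+\dots+\zeta_n\ge\epsilon n)$, where the $\zeta_j$ are i.i.d.\ with $\E e^{b\zeta_1}=m(b)/2$. The Cram\'er-Chernoff theorem \cite[Sec.\ 2.2]{DZ} holds without moment assumptions, and states that
\[
\lim_{n\to\infty}\P(\zeta_1+\dots+\zeta_n\ge\epsilon n)^{1/n}=\inf_{b\ge0}\E e^{b(\zeta_1-\epsilon)} .
\]
The limit exceeds $\frac12$, which proves the first claim. For the second, replace $R_i$ by $1/R_i$.
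\end{proof}

\begin{lem}\label{green}
Let $Z$ be a random walk whose steps are not a.s.\ zero, and let $\nu=\inf\{j:Z_j<0\}$. There is a constant $C$ such that for all integers $k\geq0$ and all starting points $y\ge0$, the expected number of $j<\nu$ with $Z_j\in[k,k+1)$ is at most $C(k+1)$.
\end{lem}

\begin{proof}
Let $U_+$ be the renewal measure of the weak ascending ladder heights, and $U_-$ that of the absolute values of the strict descending ladder heights. Neither ladder law, possibly defective, is the unit mass at $0$. So $U_+$ and $U_-$ are uniformly bounded on intervals of length one. Splitting a path at the first time it attains its minimum, and applying the duality lemma \cite[Sec.\ XII.2]{feller} to the second piece, we find that the expected number equals
\[
\int_{[0,y]}U_+\big([k-y+z,\;k+1-y+z)\big)\,U_-(dz).
\]
The integrand is bounded, and it vanishes unless $z>y-k-1$.
\end{proof}

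\begin{proof}[Proof of Theorem \ref{criteria}]
The cascade has $S=\infty$ if and only if both subtrees of the root do. Hence $\P(S=\infty)=\P(S=\infty)^2$. In the same way, $\P(L<\infty)=\P(L<\infty)^2$. Both probabilities are therefore $0$ or $1$.

Note also that if $m(b)\le1$, then $\sum_{|v|=n}e^{bX_v}$ is a nonnegative supermartingale. It is a.s.\ bounded, and so
\begin{equation}\label{bounded}
\sup_v\, bX_v<\infty\quad\text{a.s.}
\end{equation}

\emph{Non-explosion.} Let $m(b)\le1$ with $b>0$. By \eqref{bounded}, $Y_v\ge cT_v$ for all $v$, with a random $c>0$. Since $\E e^{-3T_v}=\frac14$,
\[
\P\Big(\min_{|v|=n}\sum_{j<n}T_{v|j}\le t\Big)\le 2^ne^{3t}4^{-n}\to0\qquad\text{for every }t.
\]
Thus $S=\infty$ a.s.

\emph{Explosion.} Let $m(b)>1$ for all $b>0$, and take $\epsilon,n$ from Lemma \ref{fast}. For a vertex $u$, call $uv$ a \emph{successor} of $u$ if $|v|=n$ and
\[
X_{uv}-X_u\ge\epsilon n,\qquad e^{2\gamma X_u}(\tau_{uv}-\tau_u)\le K .
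\]
These conditions involve only the triples $(T_{uw},R_{uw1},R_{uw2})$ with $|w|<n$. Hence the iterated successors of the root form a Galton-Watson process. By monotone convergence it is supercritical for large $K$. When it survives, there is a ray along which all birth times are at most $K\sum_{k\ge0}e^{-2\gamma\epsilon nk}$. Thus $\P(S<\infty)>0$, and so $S<\infty$ a.s.

\emph{Non-hyperexplosion.} Let $m(b)>1$ for all $b<0$. Take $n$ from the second part of Lemma \ref{fast}, and define successors by
\[
X_{uv}\le X_u,\qquad e^{2\gamma X_u}(\tau_{uv}-\tau_u)\ge1/K .
\]
The process is again supercritical for large $K$. A successor of order $k$ of the root is born no earlier than $k/K$. Thus $\P(L=\infty)>0$, and so $L=\infty$ a.s.

\emph{Hyperexplosion.} Here we follow the local time method of \cite{AHS}; the statement is also contained in \cite{SB}. Let $m(-\theta)\le1$ with $\theta>0$. Let $Z$ be the random walk from $0$ whose step law is given by
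\[
\E f(Z_1)=m(-\theta)^{-1}\,\E\sum_{i=1}^2R_i^{-\theta}f(\ln R_i),
\]
and let $T_0,T_1,\dots$ be independent mean-one exponential variables, independent of $Z$. Induction on $n$ gives, for $F\ge0$,
\begin{equation}\label{manytoone}
\E\sum_{|v|=n}F\big((X_{v|j},T_{v|j})_{j\le n}\big)=m(-\theta)^n\,\E\Big[e^{\theta Z_n}F\big((Z_j,T_j)_{j\le n}\big)\Big].
\end{equation}

Fix an integer $a\ge1$. Let $\nu=\inf\{j:Z_j<-a\}$ and $I_k=[k-a,k-a+1)$ for $k\ge0$, and set
\[
O_k=\sum_{j<\nu}T_j\1_{[Z_j\in I_k]},\qquad O_k(v)=\sum_{j\le|v|}T_{v|j}\1_{[X_{v|j}\in I_k]} .
\]
The variable $O_k$ is the time spent in $I_k$ by a killed continuous-time random walk. By Lemma \ref{green}, its mean is at most $C(k+1)$ from every starting point. The Markov property then gives $\E O_k^p\le p!\,(C(k+1))^p$ for all integers $p\geq1$. Hence $\P(O_k>r)\le2e^{-r/(2C(k+1))}$.

Consider the vertices $v$ whose ancestral path stays in $[-a,\infty)$ and at which $O_k(\cdot)$ first exceeds $M(k+1)^2$. Each has $X_v\in I_k$. By \eqref{manytoone}, their expected number, summed over $k$, is at most
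\[
\sum_{k\ge0}e^{\theta(k+1)}\,\P\big(O_k>M(k+1)^2\big)\le2\sum_{k\ge0}e^{(\theta-M/(2C))(k+1)} .
\]
This tends to $0$ as $M\to\infty$. If there is no such vertex and $\inf_vX_v\ge-a$, then
\[
L\le\sum_{k\ge0}M(k+1)^2e^{-2\gamma(k-a)}<\infty .
\]
So $L<\infty$ a.s.\ on $[\inf_vX_v\ge-a]$. By \eqref{bounded}, these events increase to an almost sure event as $a\to\infty$.
\end{proof}

\subsection{The phase diagram}

\begin{thm}\label{main}
For every $d\ge1$ there are numbers
\[
\tfrac12\le\gamma_-(d)<\tfrac{d+3}6<\gamma_+(d)<\tfrac{d+2}4
\]
such that, for $\gamma\in(\frac12,\frac{d+2}4)$, one has $\Lambda(d,\gamma)>1$ if and only if $\gamma_-(d)<\gamma<\gamma_+(d)$. For every $\xi\ne0$, the $(d,\gamma)$-DSY cascade satisfies almost surely
\begin{enumerate}
\item[(I)] $S=L=\infty$ if $\gamma\le\gamma_-(d)$,
\item[(II)] $S<\infty$ and $L=\infty$ if $\gamma_-(d)<\gamma<\gamma_+(d)$,
\item[(III)] $S\le L<\infty$ if $\gamma\ge\gamma_+(d)$.
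\end{enumerate}
Moreover, $\gamma_-(d)>\frac12$ if and only if $d\ge8$. As $d\to\infty$,
\begin{equation}\label{asym}
\gamma_\pm(d)=\frac{d+3}6\pm\sqrt{\frac{4\ln2}{27}\,d}+O(1).
\end{equation}
\end{thm}

\begin{proof}
We first read off the phase from $\Lambda$, using Proposition \ref{moments} and Theorem \ref{criteria}. If $\Lambda>1$, then $m>1$ everywhere, so $S<\infty$ and $L=\infty$ a.s. If $\Lambda\le1$, then $m(b^*)\le1$, and $b^*\ne0$ because $m(0)=2$. For $\gamma<\frac{d+3}6$ we have $b^*>0$, so $S=\infty$ a.s. For $\gamma>\frac{d+3}6$ we have $b^*<0$, so $L<\infty$ a.s.

It remains to study $\ell(\sigma)=\ln\Lambda$. By \eqref{Lambda}, $\ell$ is smooth on $[0,\frac d2)$, $\ell(0)=0$, and $\ell(\sigma)\to-\infty$ as $\sigma\to\frac d2$. Also $\ell\le\ln m(0)=\ln2$, with equality at $\sigma=\frac d3$. From $(\ln\Gamma)'''(x)=-2\sum_{k\ge0}(x+k)^{-3}$ we obtain
\begin{align*}
\tfrac12\ell'''(\sigma)=&\sum_{k\ge0}\left[\frac2{(d-\sigma+4k)^3}+\frac2{(d+\sigma+4k)^3}+\frac1{(d-\sigma+2k)^3}-\frac8{(d-2\sigma+2k)^3}\right]\\
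&+\sum_{k\ge0}\left[\frac1{(2+\sigma+2k)^3}-\frac1{(1+\sigma+k)^3}\right].
\end{align*}
In each bracket the negative term has the smallest denominator, so every bracket is negative. Hence $\ell'$ is strictly concave, and so is
\[
g(\sigma)=\frac{\ell(\sigma)}\sigma=\int_0^1\ell'(u\sigma)\,du .
\]
Since $g(\frac d3)>0$ and $g\to-\infty$ at $\frac d2$, the set $\{\sigma\in(0,\frac d2):g(\sigma)>0\}$ is an interval $(\sigma_-,\sigma_+)$ with $0\le\sigma_-<\frac d3<\sigma_+<\frac d2$. Setting $\gamma_\pm=(1+\sigma_\pm)/2$ proves (I)--(III).

By concavity, $\sigma_->0$ if and only if $g(0)<0$. Let $\varphi=\Gamma'/\Gamma$. Then
\[
g(0)=\ell'(0)=\tfrac12\varphi(\tfrac d2)+\tfrac12\varphi(1)-\varphi(\tfrac d4).
\]
The derivative of this expression in $d$ is $\frac14(\varphi'(\frac d2)-\varphi'(\frac d4))<0$. Its value is $2\ln2+\frac15-\frac\pi2>0$ at $d=7$, and $-\frac1{12}$ at $d=8$. So $\sigma_->0$ exactly when $d\ge8$.

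Finally, $\ell'(\frac d3)=0$ because $\frac d3$ is a maximum. Since $\varphi'(x)=x^{-1}+O(x^{-2})$,
\[
\ell''(\tfrac d3)=\tfrac1d\left(\tfrac34-\tfrac38+\tfrac34-6+3-\tfrac32\right)+O(d^{-2})=-\tfrac{27}{8d}+O(d^{-2}).
\]
The series above gives $\ell'''(\frac d3+y)=O(d^{-2})$ uniformly for $|y|\le\sqrt d$. In that range Taylor's formula yields
\[
\ell(\tfrac d3+y)=\tfrac{27}{16d}(y_0^2-y^2)+O(d^{-1/2}),\qquad y_0=\sqrt{\tfrac{16\ln2}{27}\,d}.
\]
For a large constant $C$ and large $d$, this is positive at $|y|=y_0-C$ and negative at $|y|=y_0+C$. This proves \eqref{asym}.
\end{proof}

\begin{cor}\label{classical}
Let $\gamma=1$. The cascade is a.s.\ explosive and non-hyperexplosive for $3\le d\le11$, and it is non-explosive for $d\ge12$.
\end{cor}

\begin{proof}
Regard $d$ as a real variable in \eqref{Lambda}. Since $\varphi'$ is decreasing,
\[
\partial_d\ln\Lambda=\frac12\int_0^{\sigma/2}\Big[\varphi'\big(\tfrac d2-\sigma+u\big)-\varphi'\big(\tfrac{d-\sigma}4+u\big)\Big]du<0\qquad\text{for }d>3\sigma .
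\]
Thus $\Lambda(d,1)$ decreases for $d\ge3$. Using $\Gamma(\frac34)/\Gamma(\frac14)=0.3379\ldots<0.34$, we find
\[
\Lambda(11,1)=\frac{36}{35}>1,\qquad \Lambda(12,1)=\frac{343}{40}\cdot\frac{\Gamma(3/4)^2}{\Gamma(1/4)^2}<1 .
\]
For $d\geq12$ we have $1<\frac{d+3}6$, so Theorem \ref{main} gives the claim.
\end{proof}

\begin{remark}\label{JL}
The steady state $v_*$ solves $(-\Delta)^{\sigma/2}v=v^2$. The inequality $\Lambda>1$ is the condition of D\'avila, Dupaigne and Wei \cite{DDW} for the instability of the singular solution of $(-\Delta)^sv=v^p$, at $p=2$ and $s=\sigma/2$. Its dependence on $p$ is studied in \cite{LWZ}. For example, at $\gamma=\frac32$ we have $\Lambda=16(d-4)/(d-2)^2$. The cascade then explodes exactly when $d<10+4\sqrt2$, which is the classical Joseph-Lundgren bound for $p=2$.
\end{remark}

\begin{remark}
Numerically, $\gamma_+(1)\approx0.732$, $\gamma_+(2)\approx0.963$ and $\gamma_+(3)\approx1.19$. For $d=1$, hyperexplosion is reported in \cite[Sec.\ 3.3]{source} from $\gamma=0.7117$ on. That value comes from a formula for $\E[R^{b^*}]$ that omits the contribution of $\eta<0$. At $\gamma=\frac23$, where $b^*=0$, that formula returns $\frac23$ instead of $1$.
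\end{remark}

\section{Phase Transitions for the Fractional Montgomery-Smith Equation}\label{sec4}

A \emph{solution} on $[0,t_1)$, where $0<t_1\le\infty$, is a measurable function satisfying \eqref{mild} that is either bounded and complex-valued, or $[0,\infty]$-valued. Solutions that agree a.e.\ are identified. If \eqref{mild} holds a.e., replacing $\psi$ by the right-hand side makes it hold everywhere, so we assume this. Splitting the time integral shows that solutions can be restarted at any time, and can be concatenated.

On the event $[N(t)<\infty]$ let $\Pi=\prod_{v\in\partial V(t)}\psi_0(W_v)$, an empty product being $1$. Define
\[
\underline\psi(\xi,t)=\E_\xi[\Pi;\,S>t],\qquad\overline\psi(\xi,t)=\E_\xi[\Pi;\,N(t)<\infty].
\]
Each of the two events holds if $Y_\emptyset>t$. Otherwise it holds if and only if it holds for both subtrees at time $t-Y_\emptyset$. Conditioning on $(Y_\emptyset,W_1)$ therefore shows that $\underline\psi$ and $\overline\psi$ satisfy \eqref{mild} whenever $\psi_0\geq0$ or the expectations converge absolutely.

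Conversely, every solution satisfies, for all $n\ge0$,
\begin{equation}\label{iterate}
\psi(\xi,t)=\E_\xi\Pi_n,\qquad \Pi_n=\prod_{v\in\partial V(t),\,|v|<n}\psi_0(W_v)\prod_{|v|=n,\ \tau_v\le t}\psi(W_v,t-\tau_v).
\end{equation}
Indeed, $\Pi_0=\psi(\xi,t)$. Applying \eqref{mild} to each factor of the second product shows that $\Pi_n$ is the conditional expectation of $\Pi_{n+1}$ given $\{W_v,\tau_v:|v|\le n\}$. On $[S>t]$ we have $\Pi_n=\Pi$ for large $n$. This iteration is taken from \cite{lejan,DPT,source}.

\subsection{Three regimes of uniqueness}

\begin{thm}\label{uniq}
Let $d\ge1$ and $0<t_1\le\infty$. Consider data with $\|\psi_0\|_{L^\infty}\le1$, and solutions on $[0,t_1)$ with $\|\psi\|_{L^\infty}\le1$.
\begin{enumerate}
\item[(I)] If $\gamma\le\gamma_-(d)$, every datum has exactly one solution.
\item[(II)] If $\gamma_-(d)<\gamma<\gamma_+(d)$, every datum with $\|\psi_0\|_{L^\infty}<1$ has exactly one solution, while $\psi_0\equiv1$ has a continuum of solutions.
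\item[(III)] If $\gamma\ge\gamma_+(d)$, every datum has a continuum of solutions.
\end{enumerate}
\end{thm}

\begin{proof}
The function $\underline\psi$ is a solution bounded by $1$, and
\begin{equation}\label{lowerlimit}
|\underline\psi(\xi,t)|\le\P(S>|\xi|^{2\gamma}t).
\end{equation}

(I) Since $S=\infty$ a.s., dominated convergence in \eqref{iterate} gives $\psi=\underline\psi$.

(II) We claim that $N(t)=\infty$ a.s.\ on $[S\le t]$. Suppose that $S\le t$ and $N(t)<\infty$. Choose a vertex $v$ with $\tau_v\le t$ in a generation beyond those of all $t$-leaves. Then every descendant of $v$ is born by time $t$, so the subtree rooted at $v$ has a finite hyperexplosion time. By Theorem \ref{main} this has probability zero for each $v$, and the claim follows.

If $\|\psi_0\|_{L^\infty}<1$, the claim gives $\Pi_n\to0$ a.s.\ on $[S\le t]$. Hence $\psi=\underline\psi$.

For $\psi_0\equiv1$ and $t_0\in(0,t_1)$, take the solution equal to $1$ up to time $t_0$, and to $\P_\xi(S>t-t_0)$ afterwards. As $|\xi|\to\infty$, it tends to $1$ for $t<t_0$ and to $0$ for $t>t_0$. So different values of $t_0$ give different solutions.

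(III) On $[L\le t]$ there are no $t$-leaves, and $\Pi=1$. Hence, for any datum bounded by $1$,
\begin{equation}\label{upperlimit}
|\overline\psi(\xi,t)-1|\le2\,\P(L>|\xi|^{2\gamma}t).
\end{equation}
Given $t_0\in(0,t_1)$, follow $\underline\psi$ up to time $t_0$. Continue with the solution $\overline\psi$ whose datum is $\underline\psi(\cdot,t_0)$. The result is a solution bounded by $1$. Since $S\le L<\infty$ a.s., \eqref{lowerlimit} and \eqref{upperlimit} show that, as $|\xi|\to\infty$, it tends to $0$ for $0<t<t_0$ and to $1$ for $t>t_0$. Again different values of $t_0$ give different solutions.
\end{proof}

\begin{remark}
In Phase III, the zero datum has the nontrivial solution $\P_\xi(L\le t)$. Thus the uniqueness theorem of \cite[Sec.\ 4]{source} for the open ball extends to solutions in the closed ball if and only if the cascade is not hyperexplosive.
\end{remark}

\subsection{The radius of global existence}

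For $A>0$ and $x\ge0$, define
\[
\Psi_A(x)=\E\big[A^{N(x)};\,S>x\big]\in(0,\infty],\qquad A_c=\sup\{A:\Psi_A\text{ is bounded}\}.
\]
Then $A_c\ge1$, and $\Psi_A(|\xi|^{2\gamma}t)$ is the solution $\underline\psi$ with datum $\psi_0\equiv A$. With $Q_i=R_i^{2\gamma}$ and $T=T_\emptyset$, equation \eqref{mild} becomes
\begin{equation}\label{profile}
\Psi_A=Ae^{-x}+\B(\Psi_A,\Psi_A),\qquad \B(f,g)(x)=\E\big[f(Q_1(x-T))\,g(Q_2(x-T));\,T\le x\big].
\end{equation}
Let $f_0=0$ and $f_{n+1}=Ae^{-x}+\B(f_n,f_n)$. Each $f_n$ is bounded. By induction, $f_n(x)=\E[A^{N(x)};\,\min_{|v|=n}\tau_v>x]$, so $f_n\uparrow\Psi_A$. It follows that for $\Phi\ge0$,
\begin{equation}\label{super}
Ae^{-x}+\B(\Phi,\Phi)\le\Phi\quad\Longrightarrow\quad\Psi_A\le\Phi .
\end{equation}

\begin{thm}\label{threshold}
\begin{enumerate}
\item[(a)] For $d\ge1$, one has $A_c>1$ if and only if $\gamma>\gamma_-(d)$.
\item[(b)] For $d\ge1$ and $A<A_c$, there are $C,\delta>0$ such that $\Psi_A(x)\le C\exp(-\delta x^{1/(2\gamma)})$ for all $x\geq 0$.
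\item[(c)] For $d\ge2$, $A_c$ is finite and $\Psi_{A_c}$ is bounded. If $A>A_c$, then $\Psi_A(x)=\infty$ for all $x>0$.
\end{enumerate}
\end{thm}

Part (c) rests on the following two lemmas. The first is a blowup argument by positivity, in the spirit of \cite{smith}.

\begin{lem}\label{average}
Let $d\ge2$. There is $C_0=C_0(d,\gamma)$ such that, if $\Psi_A$ is locally bounded on $[0,\infty)$, then $A\le C_0$ and
\[
\int_r^{2r}\Psi_A(u^{2\gamma})\,\frac{du}u\le C_0\qquad\text{for all }r>0 .
\]
\end{lem}

\begin{proof}
Let $\psi(\xi,t)=\Psi_A(|\xi|^{2\gamma}t)$ and $\mathcal A=\{1\le|\xi|\le2\}$. The function $F(t)=\int_{\mathcal A}\psi(\xi,t)\,d\xi$ is locally bounded.

Take $\eta,\zeta\in\mathcal A$ with given lengths. The condition $\eta+\zeta\in\mathcal A$ says that the cosine of their angle lies in a certain interval. This interval has length $3/(2|\eta||\zeta|)\ge\frac38$. It is contained in $[-1,1]$, since $\big||\eta|-|\zeta|\big|\le1$ and $|\eta|+|\zeta|\ge2$. As $d\ge2$, the condition therefore holds for a proportion of directions that is bounded below.

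Now $\psi$ is radial, and $|\xi|^{2\gamma}H(\eta|\xi)$ is bounded below when $\xi,\eta,\xi-\eta\in\mathcal A$. Restarting \eqref{mild} at $t_0\ge0$ and integrating over $\mathcal A$ gives
\[
F(t)\ge e^{-\mu(t-t_0)}F(t_0)+c\int_{t_0}^te^{-\mu(t-s)}F(s)^2\,ds,
\]
with $\mu=2^{2\gamma}$ and $c=c(d,\gamma)>0$. Thus $F$ dominates the solution of $y'=-\mu y+cy^2$, $y(t_0)=F(t_0)$. That solution blows up in finite time if $F(t_0)>\mu/c$. Hence $F\le\mu/c$ at all times. The two claims follow by taking $t=0$ and $t=r^{2\gamma}$.
\end{proof}

\begin{lem}\label{bootstrap}
Let $d\ge2$ and $C_0>0$. There is $C_1=C_1(d,\gamma,C_0)$ such that, if $0\le f\le M$ and $\int_r^{2r}f(u)\frac{du}u\le C_0$ for all $r>0$, then
\[
\E[f(R_1)f(R_2)]\le\tfrac12M+C_1 .
\]
\end{lem}

\begin{proof}
Fix a unit vector $e$. Write $r=|\eta|$ and $r'=|e-\eta|$, and let $\phi\in[0,\pi]$ be the angle between $\eta$ and $e$. By symmetry it suffices to integrate over $r\le r'$. There $r'\ge\max\{r,\frac12\}\ge\frac{1+r}3$. Since $\sin^{d-2}\phi\le1$,
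\[
\E[f(R_1)f(R_2)]\le C\iint_{r\le r'}f(r)f(r')\,w(r)\,\frac{dr}r\,d\phi,\qquad w(r)=r^\sigma(1+r)^{\sigma-d}.
\]
The weight satisfies $w(r)\le\min\{r^\sigma,r^{2\sigma-d}\}$, so its suprema over dyadic intervals are summable.

Let $\epsilon\in(0,1)$. On the set where $r\notin[\epsilon,1/\epsilon]$ or $\sin\phi<\epsilon$, we bound $f(r')$ by $M$. Summing over dyadic intervals in $r$, we see that this set contributes at most
\[
C'MC_0\,(\epsilon^\sigma+\epsilon^{d-2\sigma}+\epsilon).
\]
Choose $\epsilon=\epsilon(d,\gamma,C_0)$ so that this is at most $M/2$.

On the remaining set, $r'\in[\frac12,1+\frac1\epsilon]$. For fixed $r$, the relation $r'^2=1-2r\cos\phi+r^2$ gives $d\phi=r'\,dr'/(r\sin\phi)\le C_\epsilon\,dr'/r'$. This set therefore contributes at most $C'_\epsilon C_0^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
(a) Suppose $\gamma\le\gamma_-(d)$, so that $S=\infty$ a.s. Then $N(x)\ge2^n$ as soon as all vertices of generation $n$ are born, so $N(x)\to\infty$ a.s. By Fatou's lemma, $\Psi_A(x)\to\infty$ for every $A>1$. Hence $A_c=1$.

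Suppose now $\gamma>\gamma_-(d)$. We use the classical principle that the average of two distinct solutions of a convex problem is a strict supersolution (cf.\ \cite{BV}). Let $\rho(x)=\P(S>x)$ and $q=1-\rho$. Both $\rho$ and $1$ solve \eqref{profile} with $A=1$. By bilinearity, $\Phi_0=\frac12(1+\rho)$ satisfies
\[
e^{-x}+\B(\Phi_0,\Phi_0)=\Phi_0-\tfrac14\B(q,q).
\]
The function $q$ is nondecreasing and tends to $1$. Also $\min\{R_1,R_2\}$ is an unbounded random variable, because $H>0$. Hence $\B(q,q)$ is nondecreasing, and it is positive on $(0,\infty)$. Put
\[
\delta=\tfrac1{10}\B(q,q)(\tfrac16)\in(0,1),\qquad\Phi=\Phi_0+\delta,\qquad A=1+\tfrac\delta2 .
\]
Since $\Phi_0\le1$ and $\B(1,1)=1-e^{-x}\le\min\{x,1\}$,
\[
Ae^{-x}+\B(\Phi,\Phi)\le\Phi_0-\tfrac14\B(q,q)+\tfrac\delta2+3\delta\min\{x,1\}.
\]
For $x\le\frac16$, the right side is at most $\Phi_0+\frac\delta2+\frac\delta2=\Phi$. For $x\ge\frac16$, it is at most $\Phi_0-\frac52\delta+\frac72\delta=\Phi$. By \eqref{super}, $\Psi_A\le\Phi\le2$. Hence $A_c\geq A>1$.

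(b) We first treat small $A$, by a variant of an estimate in \cite[Sec.\ 4]{source}. Let $\beta=\frac1{2\gamma}<1$, $K=\E e^{T^\beta}<\infty$, and $\Phi(x)=e^{-x^\beta}/(2K)$. We have $Q_1^\beta+Q_2^\beta=R_1+R_2\ge1$ and $(x-T)^\beta\ge x^\beta-T^\beta$. Therefore $\B(\Phi,\Phi)\le\frac12\Phi$. Since $x^\beta\le1+x$, we also have $A_0e^{-x}\le\frac12\Phi$ for $A_0=1/(4eK)$. Thus $\Psi_{A_0}\le\Phi$ by \eqref{super}, which settles $A\le A_0$.

For $A_0<A<A_c$, choose $A'\in(A,A_c)$ and write $A=A_0^u(A')^{1-u}$ with $u\in(0,1)$. H\"older's inequality gives $\Psi_A\le\Psi_{A_0}^u\Psi_{A'}^{1-u}$, and $\Psi_{A'}$ is bounded.

(c) By \eqref{profile},
\[
e^x\Psi_A(x)=A+\int_0^xe^y\,\E[\Psi_A(Q_1y)\Psi_A(Q_2y)]\,dy ,
\]
which is nondecreasing in $x$. If $\Psi_A(x_0)=\infty$ for some $x_0$, then $\Psi_A=\infty$ on $[x_0,\infty)$. Since $Q_1$ is unbounded and $\Psi_A>0$, the integrand is then infinite for every $y>0$. So either $\Psi_A\equiv\infty$ on $(0,\infty)$, or $\Psi_A$ is locally bounded.

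In the second case Lemma \ref{average} applies. It gives $A\le C_0$, and hence $A_c\leq C_0$. Because $f_n\le\Psi_A$, for every $y>0$ the function $f(u)=f_n(u^{2\gamma}y)$ satisfies the hypotheses of Lemma \ref{bootstrap} with $M=\sup f_n<\infty$. Hence
\[
\sup f_{n+1}\le A+\tfrac12\sup f_n+C_1 ,
\]
and therefore $\Psi_A\le2(C_0+C_1)$.

We have shown that each $\Psi_A$ is either identically infinite on $(0,\infty)$, or bounded by a constant independent of $A$. For $A>A_c$ the first alternative holds. Monotone convergence as $A\uparrow A_c$ gives the second for $A=A_c$.
\end{proof}

\begin{cor}\label{radius}
Let $d\ge2$. Every datum with $\|v_0\|_{PM}\le A_c\kappa$ has a global mild solution of \eqref{mse} in $L^\infty((0,\infty);PM)$. For $A>A_c$, the datum $Av_*$ has no mild solution with a finite nonnegative Fourier transform on any time interval.
\end{cor}

\begin{proof}
If $|\psi_0|\le A_c$, then $\E_\xi[|\Pi|;S>t]\le\Psi_{A_c}(|\xi|^{2\gamma}t)$. So $\underline\psi$ is a bounded global solution. If $\psi_0\equiv A>A_c$ and $\psi\ge0$ is a solution, then \eqref{iterate} and Fatou's lemma give $\psi(\xi,t)\ge\Psi_A(|\xi|^{2\gamma}t)=\infty$ for $t>0$.
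\end{proof}

Thus, among solutions with nonnegative Fourier transform, the absence of minimal blowup data shown in \cite{source} for non-explosive cascades holds in all three phases when $d\ge2$. For $d=1$ we have $A_c>1$, but we do not know whether $\Psi_{A_c}$ is bounded. We close by applying the majorizing principle of \cite{lejan,DPT,source}.

\begin{cor}\label{nsecor}
Let $d\ge2$, and let $u_0$ be divergence-free with $\|u_0\|_{PM}\le2A_c\kappa$. Then \eqref{nse} has a global mild solution in $L^\infty((0,\infty);PM)$. If $\|u_0\|_{PM}<2A_c\kappa$, this solution satisfies
\[
|\hat u(\xi,t)|\le C|\xi|^{\sigma-d}\exp\big(-\delta|\xi|t^{1/(2\gamma)}\big)
\]
for some $C,\delta>0$. The radius $2A_c\kappa$ strictly exceeds the radius $2\kappa$ of \cite{source} whenever $\gamma>\gamma_-(d)$. This includes all $\gamma$ when $d\le7$, and $\gamma=1$ when $3\le d\le11$.
\end{cor}

\begin{proof}
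Let $\chi_0=c_0\hat u_0/h$, so that $|\chi_0|\le2A$ with $A=\|u_0\|_{PM}/(2\kappa)\le A_c$. On $[S>t]$, let $\mathbf X$ be the product of the vectors $\chi_0(W_v)$, $v\in\partial V(t)$, formed along the tree with the operation $\odot_{W_u}$ at each internal vertex $u$. There are $N(t)-1$ operations, so
\[
|\mathbf X|\le2^{1-N(t)}(2A)^{N(t)}=2A^{N(t)} .
\]
Hence $\chi=\E_\xi[\mathbf X;S>t]$ converges absolutely, with $|\chi(\xi,t)|\le2\Psi_A(|\xi|^{2\gamma}t)$. Conditioning on $(Y_\emptyset,W_1)$ shows that $\chi$ solves the mild form of \eqref{nse}. The conclusions follow from Theorems \ref{main} and \ref{threshold} and Corollary \ref{classical}.
\end{proof}

\end{document}
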